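# A short proof of the classification of compact conformally-Einstein Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Maschler classified the compact Kähler manifolds $(M,g)$ of complex dimension $m>2$ carrying a nonconstant function $\tau$ such that $g/\tau^2$ is Einstein off the zero set of $\tau$. Their proof occupies three papers. We give a short proof that relies on none of the three. In the radial variable of Page and Pope, the boundary conditions reduce to the vanishing of an integral with a factored integrand, and the shape of the moduli curve can be read off from its sign. We also recover the counts of $p$-rational points on the curve, correcting one asymptotic constant.

## 0. Introduction

We give a new proof of the classification [DM3] of quadruples $(M,g,m,\tau)$ satisfying one of the following conditions.

**(0.1)** $(M,g)$ is a compact connected Kähler manifold of complex dimension $m\ge3$, and $\tau$ is a nonconstant smooth function such that $g/\tau^2$ is Einstein on the set where $\tau\ne0$.

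**(0.2)** The same holds with $m=2$, and $d\tau\wedge d\Delta\tau=0$.

Each such $M$ is a $\mathbf C\mathrm P^1$ bundle over a Kähler–Einstein manifold, and the quadruple is built from a *$p$-rational* point of a plane curve $\mathcal C$, the *moduli curve*. There are four families. The first consists of local products. The second, in which $\tau$ has no zeros, is due to Page [P] and Bérard Bergery [BB]. The third was found for $m=2$ by Hwang and Simanca [HS] and Tønnesen-Friedman [TF], and for $m>2$ in [DM3]. The fourth, also from [DM3], occurs only for odd $m\ge9$.

The original proof, the only one known to us, consists of a local classification [DM1], a global structure theorem [DM2], and the solution of a boundary problem for rational functions [DM3, §§5–33]. Here the classification is proved in §§2–10, and the $p$-rational points are counted in §§11–13.

The main simplification is that the polynomial $T(u,v)$, which cuts out the difficult part of $\mathcal C$, equals an elementary factor times

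$$\int_{r_1}^{r_2}(r-r_1)(r_2-r)(r^2-1)^{m-2}\,dr,\qquad r_1=\frac2u-1,\quad r_2=\frac2v-1.\tag{0.3}$$

For even $m$ this cannot vanish. For odd $m$, two monotonicity properties show that the relevant zeros form a graph. These observations replace [DM3, §§24–32]. A similar integral shows that $\tau$ has no isolated critical point. On the geometric side, we work only on the regular set of $\tau$ and recover $M$ as its metric completion. One curvature calculation then serves for both existence and classification.

Several ingredients are not new. Section 2 is Calabi's ansatz [C], in the momentum form of Hwang and Singer [HSi]; see [AMT] for its use in the related conformally Einstein–Maxwell problem. Section 3 condenses ideas of [DM1], for which see also [ACG]. The existence of just two critical manifolds is known from [DM2] and, more generally, [DP]. The variable $r$ and equation (5.2) come from Page and Pope [PP]. Lemma 10.1 follows [DM3, §4], and (11.2) is a form of the Riccati equation in [DM3, §35].

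Apart from textbook facts, we quote only the Myers–Steenrod theorem, the three results stated in §10, and two classical averages of arithmetic functions.

## 1. Statement of the main results

Throughout, $m\ge2$ and $n=m-1$. A dot denotes $d/dt$. Let $\mathbf V$ be the space of rational functions $Q(t)$ satisfying

$$t(t-2)\Big[\dot Q+\frac{nQ}{t-1}\Big]+2(2m-1-mt)\,Q=4\alpha(t-1)-\beta t^2\tag{1.1}$$

for some real constants $\alpha,\beta$. The *moduli curve* $\mathcal C$ consists of $(0,0)$ and the pairs $(u,v)$, $u<v$, for which some $Q\in\mathbf V$ has no pole in $[u,v]$ and satisfies

$$Q>0\ \text{ on }(u,v),\qquad Q(u)=Q(v)=0,\qquad \dot Q(u)=-\dot Q(v)>0.\tag{1.2}$$

For such a pair we set

$$p=\dot Q(u)/\beta\quad(\text{if }\beta\neq0),\qquad \delta=\operatorname{sgn}[(u-1)\beta].$$

At $(0,0)$ we set $p=0$ and $\delta=-1$. Section 14 matches these definitions with those of [DM3].

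To describe $\mathcal C$, we use the polynomials

$$e_j(r)=\sum_{i=0}^j(-1)^{j-i}\binom ji\frac{r^{2i}}{2i-1},\qquad W(r)=2\int_0^re_n(x)\,dx,$$

$$T(u,v)=\int_0^1y(1-y)\,[\xi(uv-\xi)]^{m-2}dy,\qquad\text{where }\ \xi=yu+(1-y)v.$$

Let $R_z>1$ be the unique positive root of $e_m$ if $m$ is even, and of $e_n$ if $m$ is odd. For odd $m$, let $R_w>R_z$ be the unique positive root of $W$. (See §9.) Put $z=2/(1-R_z)$ and $w=2/(1-R_w)$.

On the hyperbola $\mathcal H$ given by $uv=u+v$, let $\mathsf I$ be the arc $1<u<2$. Let $\mathsf i$ be the arc $u\le0$ for even $m$, and the arc $w<u\le 0$ for odd $m$. For odd $m$, let $\mathsf X$ be the union of two *beams*:

$$\mathsf X_H=\mathcal H\cap\{u<z\},\qquad \mathsf X_T=\{(u,v):\ u<0<v<1,\ T(u,v)=0\}.$$

**Theorem 1.1.** *The curve $\mathcal C$ equals $\mathsf i\cup\mathsf I$ for even $m$, and $\mathsf X\cup\mathsf i\cup\mathsf I$ for odd $m$. The function $Q$ in (1.2) is unique up to a positive factor. Furthermore:*

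*(i) $\mathsf X_T$ is an open analytic arc. It meets $\mathcal H$ transversally at a single point, which lies in $\mathsf X_H$.*

*(ii) On $\mathsf X_T$ we have $p=(v-u)/(u+v-2)$. On $\mathcal C\cap\mathcal H$, $p$ is the value of $-W/e_m$ at $2/u-1$.*

*(iii) On $\mathsf I$ and $\mathsf X$ we have $\delta=1$. On $\mathsf i$, $\delta=-1$ for odd $m$ and $\delta=\operatorname{sgn}(z-u)$ for even $m$.*

**Definition 1.2.** A point of $\mathcal C$ is *$p$-rational* if $\delta=0$, or $\delta=-1$ and $p\in\mathbf Q$, or $\delta=1$ and $p=k/d$ with integers $k$ and $1\le d\le m$.

By *data* for a point of $\mathcal C$ we mean the following:

- a constant $c\ne0$;
- a compact Kähler manifold $(N,h)$ of complex dimension $n$, whose Ricci and Kähler forms satisfy $\rho_h=\kappa\omega_h$ for a constant $\kappa$ with $\operatorname{sgn}\kappa=\delta$;
- a Hermitian holomorphic line bundle $\mathcal L$ over $N$, whose curvature form $\Omega$ equals $p\rho_h$ if $\kappa\ne0$, and is a nonzero constant multiple of $\omega_h$ if $\kappa=0$.

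Data determine a quadruple as follows. At $(0,0)$ the bundle $\mathcal L$ is flat. We let $M$ be the unit sphere bundle of $\mathcal L\oplus\mathbf R$, and $\tau$ be $c$ times the $\mathbf R$ component. The metric $g$ is the local product of $h$ with the round metric of curvature $\kappa/(3-2m)$.

At any other point, put $\varepsilon=\operatorname{sgn}[c(u-1)]$, define $a$ by $\Omega=-2\varepsilon a\,\omega_h$, and scale $Q$ so that $\dot Q(u)=2|ac|$. Let $\nu$ be the norm function of $\mathcal L$. The relation $d\log\nu=a\,d\tau/Q$ makes $\tau=ct$ a function on the complement $\mathcal L'$ of the zero section. We let $g$ equal $2|\tau-c|\,h$ on the horizontal distribution, and $Q/(a\nu)^2$ times the Euclidean metric on the fibres, the two being orthogonal. Finally, $M$ is the projective compactification of $\mathcal L$.

**Proposition 1.3.** *Data exist at every $p$-rational point. For any such data, $g$ and $\tau$ are smooth on $M$ and satisfy (0.1) or (0.2).*

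**Theorem 1.4.** *Every quadruple with (0.1) or (0.2) is equivalent, under a biholomorphic isometry preserving $\tau$, to one constructed as above from a $p$-rational point of $\mathcal C$.*

The four families correspond, in order, to $(0,0)$, to $\mathsf I$, to the rest of $\mathcal C\cap\mathcal H$, and to $\mathsf X_T\smallsetminus\mathcal H$. Let $\mathcal S^I_m,\mathcal S^H_m,\mathcal S^T_m$ be the sets of $p$-rational points in $\mathsf I$, $\mathsf X_H$ and $\mathsf X_T\smallsetminus\mathcal H$. The last two are defined for odd $m$ only.

**Theorem 1.5.** *These three sets are finite, with $p(\mathcal S^H_m)\subset(-2,0)$ and $p(\mathcal S_m^T)\subset(-1,0)$. As $m\to\infty$,*

$$\text{(a) }\ \frac{|\mathcal S^I_m|}{m^2}\to\frac3{\pi^2},\qquad\text{(b) }\ \frac{|\mathcal S^H_m|}{m^2}\to\frac{9\sqrt2-6}{2\pi^2},\qquad\text{(c) }\ \frac{|\mathcal S^T_m|}{m^2}\to\frac{6-4\sqrt2}{\pi^2}.$$

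*(d) $p$ is a bijection of $\mathcal S^I_m$ onto the rationals in $(0,1)$ with denominators at most $m$.*

*(e) $p$ takes each of the values $-1$ and $-1+1/m$ exactly once on $\mathcal S^H_m$.*

*(f) $\mathcal S^T_m$ is empty for $m=3,5,7$, and $|\mathcal S^T_9|=2$. For odd $m$ we have $|\mathcal S^T_m|\ge2$ if $m\ge9$, and $|\mathcal S^T_m|\ge2(m-17)$ if $m\ge19$.*

**Theorem 1.6.** *The $p$-rational points of $\mathsf i$ form a countably infinite set. For odd $m$, $0<p<1/m$ on $\mathsf i\smallsetminus\{(0,0)\}$. For even $m$, $p$ maps the arcs $u<z$ and $z<u\le0$ of $\mathsf i$ bijectively onto $(-\infty,-1)$ and $[0,\infty)$.*

**Remark 1.7.** These results cover Proposition 1.2 and Theorems 1.3, 1.5, 1.6 and 33.1 of [DM3], numbered as in the arXiv text. That text gives the limit in (b) as $9\sqrt2(\sqrt2+1)/\pi^2$, which cannot be right. On $\mathcal S^H_m$ the function $p$ is at most two-to-one, and its values are fractions in $(-2,0)$ with denominators at most $m$. Hence the limit is at most $12/\pi^2$.

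## 2. The Calabi ansatz

We write $d^c\tau=-d\tau\circ J$ and $\omega=g(J\cdot,\cdot)$, so that $\Omega=-dd^c\log\nu$. Pullbacks are suppressed, and in §§2–4 a prime means $d/d\tau$. By the formula for a conformal change [B, 1.159], $g/\tau^2$ has Einstein constant $\Lambda$ exactly when

$$\tau^2\mathrm{Ric}+2n\tau\nabla d\tau+\big[\tau\Delta\tau-(2m-1)|\nabla\tau|^2\big]g=\Lambda g.\tag{2.1}$$

Let $\mathcal L$ be a Hermitian holomorphic line bundle over a compact Kähler manifold $(N,h)$ of complex dimension $n$, and let $a\neq0$. Let $\ell$ and $Q$ be smooth positive functions on a bounded interval $(\tau_-,\tau_+)$, with $\ell$ affine and $Q$ of class $C^1$ up to the endpoints. Assume that

$$\Omega=-a\ell'\omega_h,\qquad Q(\tau_\pm)=0,\qquad Q'(\tau_\pm)=\mp2|a|.\tag{2.2}$$

Define $\tau$ on $\mathcal L'$ by $d\log\nu=a\,d\tau/Q$. The form $\theta=d^c\tau/Q$ then has $d\theta=\ell'\omega_h$, and so

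$$g=\ell h+d\tau^2/Q+Q\theta^2,\qquad\omega=\ell\omega_h+d\tau\wedge\theta\tag{2.3}$$

is a Kähler structure on $\mathcal L'$. The gradient $\nabla\tau$ is $a$ times the Euler field, and $|\nabla\tau|^2=Q$. Put $f=\ell'/\ell$.

The construction in §1 is the case $\ell=2|\tau-c|$. At $(0,0)$ it is the case $\ell=1$, $Q=\kappa(\tau^2-c^2)/(2m-3)$.

**Lemma 2.1.** *The metric (2.3) satisfies (2.1) with a constant $\Lambda$ if and only if $\rho_h=\kappa\omega_h$ for a constant $\kappa$, and*

$$\kappa\tau^2/\ell+\tau(1-\tau f/2)(Q'+nfQ)+(n\tau f-2m+1)\,Q=\Lambda.\tag{2.4}$$

*Proof.* As $\nabla\tau$ is holomorphic, $\nabla d\tau$ corresponds to the form $\frac12dd^c\tau=\frac12d(Q\theta)$. Its horizontal and vertical eigenvalues are therefore $\phi=fQ/2$ and $\psi=Q'/2$. Thus $\Delta\tau$ equals $Y=2\psi+2n\phi=Q'+nfQ$.

In a holomorphic fibre coordinate $\zeta$, the volume form is a constant times $\ell^nQ\,\omega_h^n\wedge i\,d\zeta\wedge d\bar\zeta/|\zeta|^2$. The Ricci form is consequently

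$$\rho=\rho_h-\tfrac12dd^c\log(\ell^nQ)=\rho_h-\tfrac12\ell'Y\omega_h-\tfrac12Y'\,d\tau\wedge\theta.$$

The horizontal part of (2.1) makes $\rho_h$ a function of $\tau$ times $\omega_h$. That function is a constant $\kappa$, since both forms come from $N$.

When $\rho_h=\kappa\omega_h$, the Ricci eigenvalues are $\lambda=(\kappa-\ell'Y/2)/\ell$ and $\mu=-Y'/2$. The left side of (2.1) then has the horizontal eigenvalue

$$\Lambda_H=\tau^2\lambda+2n\tau\phi+\tau Y-(2m-1)Q,$$

which is the left side of (2.4). Its vertical eigenvalue $\Lambda_V$ is obtained by writing $\mu,\psi$ for $\lambda,\phi$. From $\lambda'=f(\mu-\lambda)$ and $\phi'=f(\psi-\phi)$ we get

$$\tau\Lambda_H'=(\tau f-2)(\Lambda_V-\Lambda_H).$$

Since $\tau f-2$ has at most one zero, constancy of $\Lambda_H$ implies $\Lambda_V=\Lambda_H$. ∎

**Lemma 2.2.** *If $Q$ is smooth and $\ell>0$ on $[\tau_-,\tau_+]$, then $\tau$ and the Kähler metric $g$ extend smoothly to the projective compactification of $\mathcal L$.*

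In fact, $\nu\to0$ at the endpoint $\tau_0$ where $Q'=2a$. Near it, $d\log\nu^2/d\tau-1/(\tau-\tau_0)$ is smooth. Thus $\nu^2$ is $|\tau-\tau_0|$ times a smooth positive function of $\tau$. Hence $\tau$ and $Q/\nu^2$ are smooth functions of $\nu^2$, the latter positive at $0$. As $g$ is $Q/(a\nu)^2$ times the Euclidean metric on the fibres, it extends across the zero section. For the other endpoint, replace $\mathcal L,\nu,a$ by $\mathcal L^*,1/\nu,-a$.

## 3. The local structure

In this section and the next we assume (0.1) or (0.2). Put $X=\nabla\tau$ and $Q=|X|^2$. By (2.1),

$$\tau\,\mathrm{Ric}+2n\nabla d\tau=\sigma g\tag{3.1}$$

for a smooth function $\sigma$. This holds where $\tau\ne0$ and on the interior of $\tau^{-1}(0)$, hence everywhere.

Thus $\nabla d\tau$ is Hermitian, that is, $X$ is holomorphic and $JX$ is a Killing field. The zeros of a nontrivial Killing field form closed submanifolds of codimension at least two. So $M'=\{X\ne0\}$ is connected and dense. The function $\Lambda$ defined by (2.1) is smooth on $M$ and locally constant on the dense set $\tau\neq0$. It is therefore constant.

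On $M'$, let $V=\operatorname{Span}(X,JX)$, $H=V^\perp$ and $\theta=d^c\tau/Q$. Then $\omega=\omega_H+d\tau\wedge\theta$, where $\omega_H$ is the $H$ component of $\omega$.

**Lemma 3.1.** *On $M'$ we have $\nabla_XX=\psi X$ and $dQ=2\psi\,d\tau$ for some function $\psi$. Moreover, either for $\ell=1$, or for $\ell=2|\tau-c|$ with a constant $c\notin\tau(M')$, the form $\omega_H/\ell$ is closed and $d\theta=\ell'\omega_H/\ell$.*

*Proof.* In terms of forms, (3.1) reads $\tau\rho+n\,dd^c\tau=\sigma\omega$. Differentiating, we get

$$d\tau\wedge\rho=d\sigma\wedge\omega.\tag{3.2}$$

We claim that $d\tau\wedge d\sigma=0$. If $m\ge3$, this follows from $d\tau\wedge d\sigma\wedge\omega=0$. If $m=2$, Bochner's formulas for the gradient $X$ and the Killing field $JX$ give $2\,\mathrm{Ric}(X,\cdot)=-d\Delta\tau$. By (0.2), $X$ is then an eigenvector of $\mathrm{Ric}$. Evaluating (3.2) on $X,JX,Z$ with $Z\in H$, we find $d\sigma(Z)=0$. Also $d\sigma(JX)=0$, since the flow of $JX$ preserves $g$ and $\tau$. This proves the claim.

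Write $d\sigma=\lambda\,d\tau$, so that $d\lambda\wedge d\tau=0$. By (3.2), the $J$-invariant form $\rho-\lambda\omega$ vanishes on $\ker d\tau$. It is therefore a multiple of $d\tau\wedge\theta$. By (3.1), $H$ and $V$ consist of eigenvectors of $\nabla d\tau$, with eigenvalues $\phi=(\sigma-\tau\lambda)/(2n)$ and some $\psi$. This gives the first assertion.

Now $dd^c\tau=2\phi\,\omega_H+2\psi\,d\tau\wedge\theta$, so that

$$d\theta=f\omega_H,\qquad d\omega_H=f\,d\tau\wedge\omega_H,\qquad\text{where }f=2\phi/Q.$$

Like $d\phi$ and $dQ$, the form $df$ is a multiple of $d\tau$. Hence $d(f\omega_H)=0$ gives $df=-f^2d\tau$. On the connected set $M'$, either $f=0$ identically, or $f$ has no zeros and $1/f=\tau-c$. In both cases $f=\ell'/\ell$, and the lemma follows. ∎

## 4. The bundle structure

**Proposition 4.1.** *The triple $(M',g,\tau)$ has the form (2.2)–(2.3), with $\ell$ as in Lemma 3.1. The sign of $a$ may be prescribed.*

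*Proof.* Let $y$ be a critical point of $\tau$, and let $B=\nabla X$ at $y$. The operator $B$ is self-adjoint and commutes with $J$. It is nonzero, since a Killing field is determined by its 1-jet.

If $BZ\ne0$, then $X=sBZ+O(s^2)$ along the geodesic $\exp_y(sZ)$. Letting $s\to0$ in $\nabla_XX=\psi X$, we see that $BZ$ is an eigenvector of $B$, with eigenvalue $\lim\psi$. Hence $B$ has just one nonzero eigenvalue $a_y$, and $\psi\to a_y$ along these geodesics.

In normal coordinates at $y$, the flow of $JX$ is the linear flow $e^{sJB}$. Its least period on $M$ is therefore $2\pi/|a_y|$. Thus $|a_y|=|a|$ for a single constant $a$, of either sign. The resulting circle action is free at the noncritical points near $y$. Also, the critical set is a submanifold with definite normal Hessian, so each of its finitely many components consists of local maxima or of local minima.

Every trajectory of $X$ in $M'$ tends to one component of local maxima. The basins of these components are open and disjoint, and each meets $M'$. As $M'$ is connected, there is only one such component. The same holds for minima.

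Thus $M'=\tau^{-1}(\tau_-,\tau_+)$, where $\tau_\pm$ are the extrema of $\tau$. The flow of $X$ identifies $M'$ with $S\times\mathbf R$ for any regular level $S$. The levels are therefore connected, and $dQ=2\psi\,d\tau$ makes $Q$ a function of $\tau$. At $\tau_\pm$ we have $Q\to0$ and $Q'=2\psi\to\mp2|a|$.

The circle action commutes with the flow of $X$, which carries every point close to a critical one. So it is free on all of $M'$. Consequently $X/a$ and $JX/a$ generate a free proper holomorphic $\mathbf C^*$ action on $M'$, with a compact quotient $N$. Hence $M'=\mathcal L'$ for a holomorphic line bundle $\mathcal L$ over $N$.

A function $\nu$ with $d\log\nu=a\,d\tau/Q$ is circle-invariant and homogeneous of degree one. It is thus the norm of a Hermitian fibre metric. The closed form $\omega_H/\ell$ has kernel $V$, and so descends to a Kähler form $\omega_h$ on $N$. Finally, $\Omega=-a\,d\theta=-a\ell'\omega_h$. ∎

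## 5. The Page–Pope variable

Put

$$r=\frac2t-1,\qquad r^2-1=\frac{4(1-t)}{t^2},\qquad P(r)=-\frac{2\,(r^2-1)^nQ}{t^2}.\tag{5.1}$$

The intervals $t<0$, $0<t<1$ and $t>1$ correspond to $r<-1$, $r>1$ and $|r|<1$. Primes on functions of $r$ denote $d/dr$. Since $r\,d/dr=\frac12t(t-2)\,d/dt$, equation (1.1) becomes

$$rP'-P=\alpha(r^2-1)^m+\beta(r^2-1)^n.\tag{5.2}$$

The polynomial $e_j$ is the even solution of $re_j'-e_j=(r^2-1)^j$. Therefore

$$P=\alpha e_m+\beta e_n+Cr,\qquad P''=2(r^2-1)^{m-2}\big[m\alpha(r^2-1)+n\beta\big],\tag{5.3}$$

with a constant $C$.

By (5.1), $(1-t)^nQ$ is a constant times the polynomial $t^{2m}P(2/t-1)$, in which $C$ multiplies $t^{2m-1}(2-t)$. Thus $\dim\mathbf V=3$. A smooth solution of (1.1) on an interval not containing $1$ must have the same $C$ on both sides of $0$ and of $2$, and so it lies in $\mathbf V$.

At a zero $t\ne0,1$ of $Q\in\mathbf V$, (5.1) and (5.2) give

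$$P'=(r^2-1)^n\dot Q,\qquad r\dot Q=\alpha(r^2-1)+\beta.\tag{5.4}$$

Evaluating (1.1) at $0$ and $1$, we get

$$Q(0)=-\frac{2\alpha}{2m-1};\qquad Q(1)=0\ \text{ and }\ m\dot Q(1)=\beta\ \text{ unless $1$ is a pole.}\tag{5.5}$$

If $\alpha=0$, then $\deg P\le2m-2$, and the zero of $Q$ at $0$ is at least double. Hence *$u$ and $v$ in (1.2) are nonzero.*

## 6. Exclusion of an endpoint at 1

**Proposition 6.1.** *If $(u,v)\in\mathcal C$, then $1\notin[u,v]$.*

*Proof.* Otherwise $1$ is an endpoint, by (5.5). Let $b\ne\pm1$ be the value of $r$ at the other endpoint. Multiply $Q$ by a nonzero constant so that $\dot Q=b^2-1$ there. Then $\dot Q(1)=1-b^2$, and (5.4)–(5.5) give $\beta=m(1-b^2)$ and $\alpha=b+m$.

The polynomial

$$\Phi=P'-(r^2-1)^n\big[r^2-1-m(r-b)(r-b-2)\big]$$

vanishes at $b$, by (5.4). It also vanishes at $1$, where $P$ has a zero of order $m$. By (5.3),

$$\Phi'=2mn\,(r-b)^2(r-1)(r^2-1)^{m-2}.$$

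So $\Phi'$ changes sign between $b$ and $1$, which requires that $m$ be odd and $b<-1$. Then $u<0$ and $v=1$, and our multiplier was positive. Now $Q(0)>0$ gives $\alpha<0$. Thus $k=-1-b>m-1\ge2$.

On $(b,1)$, the only sign change of $\Phi'$ is at $-1$. For $0<y<2$,

$$|\Phi'(-1\mp y)|=2mn\,(k\mp y)^2(2\pm y)^{m-1}y^{m-2}.$$

The upper signs give the larger value, since $m\ge3$ and $(k-y)(2+y)-(k+y)(2-y)=2y(k-2)>0$. The integral of $|\Phi'|$ over $(b,-1)$ therefore exceeds that over $(-1,1)$. This contradicts $\Phi(b)=\Phi(1)$. ∎

## 7. Factorization of the boundary condition

Let $r_1,r_2$ be the values of $r$ at $u,v$. The hyperbola $\mathcal H$ is given by $r_1+r_2=0$. Substituting $r=(1-y)r_1+yr_2$, we find that the integral (0.3) equals

$$(r_2-r_1)^3(-4)^{m-2}(uv)^{4-2m}\,T(u,v).$$

**Proposition 7.1.** *For even $m$, $\mathcal C\subset\mathcal H$. For odd $m$, $\mathsf X_T\subset\mathcal C\subset\mathcal H\cup\mathsf X_T$, and on $\mathsf X_T$ we may choose $Q$ with*

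$$\alpha=-1,\qquad\beta=r_1r_2-1,\qquad\dot Q(u)=r_2-r_1.\tag{7.1}$$

*Off $\mathcal H$, the function $Q$ is unique up to a positive factor.*

*Proof.* Assume (1.2), and let $\gamma=\dot Q(u)$. By (5.4),

$$r_1\gamma=\alpha(r_1^2-1)+\beta,\qquad-r_2\gamma=\alpha(r_2^2-1)+\beta.$$

Subtracting, we get $(r_1+r_2)[\gamma-\alpha(r_1-r_2)]=0$. Off $\mathcal H$, therefore,

$$\gamma=\alpha(r_1-r_2),\qquad\beta=\alpha(1-r_1r_2),\qquad\alpha\ne0.$$

Together with $P(r_1)=P(r_2)=0$, this gives uniqueness. Consider

$$\Psi=P'-\alpha(2r-r_1-r_2)(r^2-1)^n.$$

It vanishes at $r_1$ and $r_2$, by (5.4). On the other hand, whenever $\beta=\alpha(1-r_1r_2)$, formula (5.3) gives

$$\Psi'=2n\alpha\,(r-r_1)(r_2-r)(r^2-1)^{m-2}.\tag{7.2}$$

So (0.3) vanishes, and its integrand changes sign. Hence $m$ is odd, and $1$ or $-1$ lies between $r_1$ and $r_2$. As $1\notin[u,v]$, this means $u<0<v<1$. Thus $(u,v)\in\mathsf X_T$.

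Conversely, let $(u,v)\in\mathsf X_T$, so that $r_1<-1$ and $r_2>1$. Take $\alpha,\beta$ from (7.1), and choose $C$ so that $\Psi(r_1)=0$. By (7.2), $\Psi(r_2)=0$. Inserting these values of $P'$ into (5.2), we get $P(r_1)=P(r_2)=0$. By (5.4), $\dot Q(u)=-\dot Q(v)=r_2-r_1>0$.

It remains to check positivity. By (5.5), $Q(0)>0$. Since $\alpha,\beta<0$, (5.4) shows that $\dot Q>0$ at every negative zero of $Q$, and $\dot Q<0$ at every zero in $(0,1)$. Each of these two ranges therefore contains at most one zero, and (1.2) follows. ∎

## 8. The beam $\mathsf X_T$

Let $m$ be odd. Write $r_1=(\zeta-1)/s$ and $r_2=(\zeta+1)/s$. The region $u<0<v<1$ becomes $0<s<1-|\zeta|$, and $\mathcal H$ becomes the line $\zeta=0$. The integral (0.3) is a positive multiple of

$$\Theta(\zeta,s)=\int_{-1}^1(1-x^2)\big[(x+\zeta)^2-s^2\big]^{m-2}dx.$$

**Proposition 8.1.** *The beam $\mathsf X_T$ is the graph of an even analytic function $s(\zeta)$ on an interval $|\zeta|<\zeta_0$. Let $s_0=s(0)$ and $q=-2s_0/(1+s_0^2)$. Then $p$ maps each of the halves $\pm\zeta\ge0$ bijectively onto $(-1,q]$.*

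*Proof.* Since $m-2$ is odd, $\partial_s\Theta<0$ for $s>0$. Also $\Theta(\zeta,0)>0$, while $\Theta<0$ for large $s$. So $\Theta=0$ defines an even analytic function $s(\zeta)>0$ on $\mathbf R$. We have $s_0<1$, because $\Theta(0,1)<0$.

The function $G(y)=(y^2-s^2)^{m-2}$ is strictly increasing in $|y|$. Integration by parts gives

$$\partial_\zeta\Theta=\int_0^12x\,[G(\zeta+x)-G(\zeta-x)]\,dx>0\qquad\text{for }\zeta>0.$$

Hence $s(\zeta)$ increases for $\zeta>0$. The condition $s(\zeta)<1-|\zeta|$ therefore defines an interval $|\zeta|<\zeta_0$.

By (7.1),

$$p=\frac{r_1-r_2}{1-r_1r_2}=\frac{v-u}{u+v-2}=-\frac{2s}{1+s^2-\zeta^2}.\tag{8.1}$$

In our region $s^2<1-\zeta^2$, so $|p|$ is strictly increasing in both $s$ and $|\zeta|$. It equals $1$ when $s=1-|\zeta|$. ∎

## 9. The hyperbola

We have $e_j(0)=(-1)^{j+1}$, $e_j'(0)=0$ and $e_j''=2j(r^2-1)^{j-1}$. For odd $j$ this gives $e_j\ge1$. For even $j$, the polynomial $e_j$ is negative on $[0,1]$ and convex beyond $1$. It then has just one positive root, which is simple and exceeds $1$.

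Consequently, for even $m$, $W>0$ on $(0,\infty)$. For odd $m$, $W$ is negative up to a root $R_w>R_z$ and positive afterwards.

Next,

$$rW=(r^2-1)e_n-e_m,\qquad e_m'e_n-e_me_n'=(r^2-1)^nW.\tag{9.1}$$

In fact, both sides of the first identity are even polynomials, and $r\,d/dr-1$, which is injective on such polynomials, sends both to $2r^2e_n$. The second identity follows from the first and $re_j'=e_j+(r^2-1)^j$.

*Proof of Theorem 1.1.* By Proposition 7.1, it remains to examine the points of $\mathcal H$ with $u<v$. Put $R=|r_1|$. There are two cases:

- $1<u<2$. Then $r_1=R<1$, and $[u,v]$ corresponds to $|r|\le R$.
- $u<0$. Then $r_1=-R<-1$, and $[u,v]$ corresponds to $R\le|r|\le\infty$.

The conditions $P(\pm R)=0$ mean that $C=0$ and, up to a factor, $(\alpha,\beta)=(e_n(R),-e_m(R))$. This proves uniqueness. By (5.4), $\dot Q(u)=-\dot Q(v)$ holds automatically.

Let $F=e_m/e_n$ for even $m$, and $F=e_n/e_m$ for odd $m$. The denominator is positive, and $P$ is a constant multiple of that denominator times $F-F(R)$. Moreover, $Q(0)=0$ exactly when $\alpha=0$, that is, when $F(R)=F(\infty)$. Thus (1.2) holds for $Q$ or $-Q$ if and only if $F'(R)\ne0$ and $F$ omits the value $F(R)$ on $[0,R)$ in the first case, or on $(R,\infty]$ in the second.

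By (9.1), $F'$ has the sign of $(-1)^m(r^2-1)^nW$. For even $m$, it has no zeros in $(0,1)$ or $(1,\infty)$, so every $R$ qualifies. For odd $m$, $F$ increases on $[0,R_w]$, passing through $0$ at $R_z$, and then decreases to $0$. So $R$ qualifies unless $R_z\le R\le R_w$. Since $u=2/(1-R)$ in the second case, this is the required description of $\mathcal C$.

By (5.4) and (9.1),

$$p=\Pi(r_1),\qquad\text{where }\ \Pi=-W/e_m.\tag{9.2}$$

With (8.1), this gives (ii).

The function $\Pi$ is odd. For $r>0$ it is positive up to $R_z$ (even $m$) or $R_w$ (odd $m$), and negative afterwards. As $\delta=\operatorname{sgn}[(u-1)p]=\operatorname{sgn}\Pi(R)$ when $\beta\ne0$, (iii) follows on $\mathcal H$. On $\mathsf X_T$ it is clear from (7.1).

Finally, Proposition 8.1 gives (i). The point $\zeta=0$ has $u<0$ and $\delta=1$, so it lies in $\mathsf X_H$. ∎

## 10. Rationality, and proof of the classification

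We quote three results.

- A compact Kähler manifold with $c_1<0$ admits a Kähler–Einstein metric [A], [Y].
- So does the Fermat hypersurface in $\mathbf C\mathrm P^m$ of any degree at most $m$ [T, Chapter 6].
- If $N$ is a Fano manifold of dimension $m-1$, and $c_1(N)$ is divisible by $d$ in $H^2(N,\mathbf Z)$, then $d\le m$ [KO].

**Lemma 10.1.** *A point of $\mathcal C$ admits data if and only if it is $p$-rational.*

*Proof.* If $\delta=0$, use a flat torus with an integral Kähler class.

Let $\delta=\pm1$. Given data, $c_1(\mathcal L)=p\,c_1(N)$ in real cohomology, and $c_1(N)\ne0$. So $p$ is a fraction $k/d$, which we take in lowest terms. If $\delta=1$, then $N$ is Fano, hence simply connected, and $H^2(N,\mathbf Z)$ has no torsion. Thus $d$ divides $c_1(N)$, and $d\le m$.

Conversely, let $p=k/d$ be as in Definition 1.2, with $d\ge1$. Take for $N$ the Fermat hypersurface of degree $m+1-\delta d$, with a Kähler–Einstein metric, and put $\mathcal L=\mathcal O(\delta k)$. By adjunction, $\operatorname{sgn}\kappa=\delta$ and $c_1(\mathcal L)=p\,c_1(N)$. The $\partial\bar\partial$-lemma provides a fibre metric with $\Omega=p\rho_h$. ∎

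For $\ell=2\varepsilon(\tau-c)$, $c\ne0$ and $t=\tau/c$, equation (2.4) multiplied by $2(t-1)$ is exactly (1.1), with

$$\alpha=\Lambda/2,\qquad\beta=\varepsilon c\kappa.\tag{10.1}$$

*Proof of Proposition 1.3.* Data exist by Lemma 10.1. At $(0,0)$, the functions $\ell=1$ and $Q=\kappa(\tau^2-c^2)/(2m-3)$ satisfy (2.4).

At other points we check that $\beta=\varepsilon c\kappa$. This is clear if $\kappa=0$. Otherwise $-2ac=\varepsilon cp\kappa$, which is positive because $\operatorname{sgn}\kappa=\delta$. So $\dot Q(u)=\varepsilon cp\kappa$, as required.

Lemmas 2.1 and 2.2 now apply. The last condition in (0.2) holds since $\Delta\tau$ is a function of $\tau$. ∎

*Proof of Theorem 1.4.* By Proposition 4.1 and Lemma 2.1, $M'$ has the form (2.2)–(2.3), with $\rho_h=\kappa\omega_h$ and (2.4). When $Q$ is a polynomial, (2.2) and two integrations by parts give

$$\int_{\tau_-}^{\tau_+}(\tau-\tau_-)(\tau_+-\tau)\,Q'''\,d\tau=(\tau_+-\tau_-)\,[Q'(\tau_+)+Q'(\tau_-)]=0.\tag{10.2}$$

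*Case $\ell=1$.* Here $\Omega=0$, and the smooth solutions of (2.4) are

$$Q=\frac{\kappa\tau^2}{2m-3}-\frac\Lambda{2m-1}+C\tau^{2m-1}.$$

As $Q'''$ does not change sign, (10.2) gives $C=0$. Hence $\kappa<0$, and $Q$ is the function used at $(0,0)$.

*Case $\ell=2|\tau|$.* Equation (2.4) reads $\tau Q'-(m+1)Q=2\Lambda\pm\kappa\tau$. So $Q$ is $C\tau^{m+1}$ plus an affine function. Since $\tau\ne0$ on $(\tau_-,\tau_+)$, (10.2) again gives $C=0$. Then $Q$ is affine with two zeros, which is impossible.

*Case $\ell=2|\tau-c|$, $c\ne0$.* Choose $a$ with $ac<0$, and let $(u,v)$ be the range of $t=\tau/c$ on $M'$. It does not contain $1$. By §5 and (2.2), $Q$ lies in $\mathbf V$ and satisfies (1.2), with $\dot Q(u)=-2ac$. So $(u,v)\in\mathcal C$, and $1\notin[u,v]$ by Proposition 6.1.

By (10.1), $\operatorname{sgn}\kappa=\delta$. If $\kappa\ne0$, then $p=-2\varepsilon a/\kappa$, so that $\Omega=-2\varepsilon a\,\omega_h=p\rho_h$. We have thus obtained data, and the point is $p$-rational by Lemma 10.1.

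In both possible cases, $M'$ is identified with the open set $\mathcal L'$ of a model from §1. In $M$ and in the model, its complement is a union of closed submanifolds of codimension at least two. Both manifolds are therefore the metric completion of $M'$. The identification extends to a distance-preserving bijection, which is a smooth isometry by the Myers–Steenrod theorem [MS]. It preserves $J$ and $\tau$ by continuity. ∎

## 11. The values of $p$ on the hyperbola

Applying $r\,d/dr-1$ to both sides verifies that

$$(r^2-1)^m=(2m-1)e_m+2me_n.\tag{11.1}$$

Hence $re_m'=2m(e_m+e_n)$. By (9.1), $(r^2-1)e_n/e_m=1-r\Pi$. Differentiating $\Pi=-W/e_m$, we now get

$$(r^2-1)\Pi'=2(m\Pi^2-nr\Pi-1).\tag{11.2}$$

We have $\Pi(0)=\Pi(\infty)=0$ and $\Pi(1)=1$. By (11.2), $\Pi'(0)=2$ and $\Pi'(1)=n/m$.

**Lemma 11.1.** *The function $\Pi$ increases on $[0,1]$. Furthermore:*

*(i) For even $m$, it increases from $1$ to $\infty$ on $(1,R_z)$, and from $-\infty$ to $0$ on $(R_z,\infty)$.*

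*(ii) For odd $m$, it increases on $[1,R_+]$ and decreases on $[R_+,R_w]$, for some $R_+<R_z$. Its maximum $\Pi_+$ satisfies $1<\Pi_+<R_+$, and $\Pi(R_z)=1/R_z$. On $(R_w,\infty)$ it has one critical point, and $-1/m<\Pi<0$ there.*

*Proof.* At a critical point, (11.2) gives $(r^2-1)\Pi''=-2n\Pi\neq0$. So critical points in $(0,1)$ are strict local minima. Those in $(1,\infty)$ are strict local maxima where $\Pi>0$, and strict local minima where $\Pi<0$. Each of these three ranges is an interval, and so contains at most one critical point. The signs of $\Pi$ found in §9, with its behaviour at the endpoints, now yield the monotonicity claims.

Let $m$ be odd. At $R_z$ we have $e_n=0$, so $\Pi=1/R_z$, and $\Pi'<0$ by (11.2). Hence $R_+<R_z$. At a critical point, $m\Pi^2=nr\Pi+1$. For $r>1$ this excludes both $\Pi\ge r$ and $\Pi\le-1/m$. ∎

Lemma 11.1 and (9.2) prove Theorem 1.6 and Theorem 1.5(d). They also show that, on $\mathsf X_H$,

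$$p\text{ takes each value in }(-\Pi_+,-1)\text{ twice, and each value in }\{-\Pi_+\}\cup[-1,-1/R_z)\text{ once,}\tag{11.3}$$

and takes no other values.

## 12. Dependence on the dimension

**Lemma 12.1.** *As $m$ runs through the odd integers, $R_z$ and $1/s_0$ decrease strictly to $\sqrt2$, and $\Pi_+\to\sqrt2$. For every odd $m$, we have $\Pi_+<2$ and $R_z>m/(m-1)$.*

*Proof.* The numbers $R_z$ and $1/s_0$ are the values of $R>1$ at which

$$e_n(R)=2n\int_0^R(R-x)(x^2-1)^{m-2}dx-1\qquad\text{and}\qquad\int_0^R(R^2-x^2)(x^2-1)^{m-2}dx$$

pass from negative to positive. Both weights, $R-x$ and $R^2-x^2$, decrease in $x$. The substitutions $x=\sqrt{1\pm y}$ therefore turn either integral into $\int_0^\infty y^{m-2}\varpi(y)\,dy$, where $\varpi$ is independent of $m$, negative on $(0,1)$ and nonnegative on $(1,\infty)$. It is positive on some subinterval of $(1,\infty)$ exactly when $R>\sqrt2$.

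So each integral increases strictly with $m$, is negative for $R\le\sqrt2$, and tends to $\infty$ for $R>\sqrt2$. This proves the claims about $R_z$ and $1/s_0$ in the first sentence.

At $r=\sqrt2$, (11.1) and $e_m\ge1$ give $e_n/e_m\to-1$. Thus $\Pi(\sqrt2)\to\sqrt2$. Since $\Pi(\sqrt2)\le\Pi_+<R_z$, we get $\Pi_+\to\sqrt2$.

For $m\ge5$, the value $e_4(2)=13/35>0$ shows that $\Pi_+<R_z<2$, and also $R_z>\sqrt2>m/(m-1)$. For $m=3$ we have $R_z^2=3+2\sqrt3>9/4$ and $\Pi(2)=52/49$. Then $\Pi'(2)<0$ by (11.2), so that $\Pi_+<R_+<2$. ∎

*Proof of Theorem 1.5.* Finiteness, the ranges of $p$, and (e) follow from Proposition 8.1, (11.3), Lemma 12.1 and part (d).

An interval of length $ld$ contains $l\varphi(d)+O(D(d))$ integers prime to $d$. Here $\varphi$ is Euler's function and $D(d)$ is the number of divisors of $d$. Summed over $d\le m$, these two functions give $3m^2/\pi^2+O(m\log m)$ and $O(m\log m)$ [HW, Theorems 330 and 320]. An interval of bounded length $l$ therefore contains $3lm^2/\pi^2+O(m\log m)$ rationals with denominators at most $m$.

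Counted with multiplicity, the ranges of $p$ on $\mathsf I$, $\mathsf X_H$ and $\mathsf X_T$ have the lengths

$$1,\qquad2(\Pi_+-1)+1-1/R_z\ \to\ 3/\sqrt2-1,\qquad2(1+q)\ \to\ 2-4\sqrt2/3.$$

This gives (a)–(c).

For (f), put $l_m=1/(1+q)$. By Proposition 8.1, $|\mathcal S^T_m|$ is twice the number of rationals in $(0,1/l_m)$ with denominators at most $m$. By Lemma 12.1, $l_m$ increases to $9+6\sqrt2<18$. For $m\ge19$, the fractions $1/d$ with $18\le d\le m$ thus give the stated bound. The remaining claims follow from monotonicity of $l_m$ and the inequalities

$$l_3>3,\qquad l_5>5,\qquad l_7>7,\qquad8<l_9<9,\qquad l_{17}<11,\tag{12.1}$$

which are verified in §13. ∎

## 13. Appendix: numerical bounds

Put $\eta=(1+s^2)/(1-s^2)$, and let $\eta_m$ be its value at $s_0$. Since $1-q^2=\eta_m^{-2}$, the difference $l_m-d$ has the sign of $\eta_m^2-d^2/(2d-1)$.

Integration by parts shows that the numbers $K_j=\int_0^1[(x^2-s^2)/(1-s^2)]^jdx$ satisfy

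$$K_0=1,\qquad(2j+1)K_j=1-j(\eta-1)K_{j-1}.$$

Also, $\Theta(0,s)=2(1-s^2)^{m-1}(K_{m-2}-K_{m-1})$. Hence $\eta_m-\eta$ has the sign of $K_{m-2}-K_{m-1}$. The recursion gives the following values, rounded to five decimal places, and they prove (12.1).

| $m$ | $\eta$ | $K_{m-2}$ | $K_{m-1}$ | conclusion |
|---|---|---|---|---|
| 3 | 1.4 | 0.20000 | 0.16800 | $\eta_3^2>9/5$ |
| 5 | 1.7 | 0.09126 | 0.08272 | $\eta_5^2>25/9$ |
| 7 | 1.96 | 0.05409 | 0.05296 | $\eta_7^2>49/13$ |
| 9 | 2.1 | 0.03905 | 0.03861 | $\eta_9^2>64/15$ |
| 9 | 2.15 | 0.03724 | 0.03867 | $\eta_9^2<81/17$ |
| 17 | 2.4 | 0.01804 | 0.01806 | $\eta_{17}^2<121/21$ |

## 14. Appendix: comparison of notations

Nothing in this section is used above.

In [DM3], $\mathbf V$ consists of the functions $Q=(t-1)(A+BE+CF)$, for two explicit rational functions $E,F$. The differential equation for $Q$ recorded in [DM3, §5] is (1.1) with $\beta=mA$. Both spaces are three-dimensional, so they coincide, and so do the two definitions of $\mathcal C$, $p$ and $\delta$.

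Expanding our $T$ by the binomial theorem gives the formula in [DM3, Lemma 30.4(a)], divided by $(2m-1)!/[(m-1)!\,(m-2)!]$.

The function $E-F/2$, used in [DM3, §21] to define $z$ and $w$, is a constant multiple of $e_m/(r^2-1)^m$. By (9.1) and (11.1), the two definitions of $z$ and $w$ agree.
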